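\documentclass[reqno,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{a4wide}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\newcommand\Q{\mathbb{Q}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Ha{\mathbb{H}}
\newcommand{\an}[1]{\langle{#1}\rangle}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\OS}{\Omega^{Spin}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ph}{\operatorname{ph}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{The existence of contact structures in all odd dimensions}
\author{Claude}
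\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a closed orientable manifold $M$ of odd dimension $n\le 8k{+}7$ admits a contact structure if and only if the mod~$2$ index of the Dirac operator, twisted by the reduced tangent bundle of $M$, vanishes on the torsion subgroup of $\OS_{8k+2}(M)$. For $n\le 15$ we separate this condition into a list of obstructions, which for $n=9$ is the list of Crowley and Yang.

We also determine the dimensions in which the existence of a contact structure is a homotopy invariant. It is one for $n\le 11$, where the index is given by a Wu formula. For every odd $n\ge 13$ there is a homotopy equivalence of simply connected spin $n$-manifolds which preserves the integral Pontryagin classes, although just one of the two manifolds admits a contact structure.
\end{abstract}

\maketitle

\section{Introduction}\label{s:intro}

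Let $M$ be a closed connected smooth orientable $n$-manifold. If $n=2q{+}1\ge3$, then a contact structure on $M$, which we always take to be co-orientable, reduces the structure group of $TM$ to $U(q)$. Borman, Eliashberg and Murphy \cite[Theorem 1.1]{BEM} proved that every such reduction is homotopic to one coming from a contact structure. By Bowden, Crowley and Stipsicz \cite[Lemma 2.17]{BCS}, a reduction exists exactly when $M$ is stably complex. Thus $M$ admits a contact structure if and only if the class $\wt{TM}=TM-n$ lies in the image of realification,
\[ r\colon \wt K(M)\to\wt{KO}(M). \]
The last condition also makes sense for even $n$, and we study it for all $n$.

For $n\le7$ it is decided by work of Gray \cite{Gray} and Massey \cite{Massey}, and for $n=8$ by Thomas \cite{Thomas} and Heaps \cite{Heaps}. Geiges \cite{Geiges} studied highly connected manifolds. Crowley and Yang \cite{CY} settled the case $n=9$, using conditions which depend only on the homotopy type of $M$. For $n=10$ there are criteria of Thomas, Heaps, Dessai \cite{Dessai} and Yang \cite{Yang}, each under hypotheses on the homology of $M$. From degree $11$ on, the integral Stiefel--Whitney classes give only multiples of the integral obstructions; see Massey \cite{Massey} and Albanese and Milivojevi\'c \cite{AM}. Here we give a criterion in every dimension, and we find the last dimension in which homotopy invariants suffice.

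\subsection{Statement of results}\label{ss:results}
We write $TA$ for the torsion subgroup of an abelian group $A$. Coefficients are integral unless indicated, $\rho_2$ is reduction mod~$2$, $\beta$ is the associated Bockstein and $W_{i+1}=\beta(w_i)$. A closed spin $m$-manifold $N$ has a fundamental class $[N]_{KO}\in KO_m(N)$. For $\xi\in KO(X)$ and $[N,f]\in\OS_m(X)$ we put
\[ \an{\xi,[N,f]}:=\an{f^*\xi,[N]_{KO}}\in KO_m(\mathrm{pt}). \]
For $m=8k{+}2$ the target is $\Z/2$, and this number is the mod~$2$ index of the Dirac operator of $N$ with coefficients in $f^*\xi$ \cite{AS}. We define
\[ \pi^1_M\colon T\OS_{8k+2}(M)\to\Z/2,\qquad t\mapsto\an{\wt{TM},t}. \]
The manifold $M$ itself need not be spin.

\begin{theorem}\label{thm:main}
Let $M$ be a closed orientable $n$-manifold and let $k\ge0$ satisfy $n\le 8k{+}7$. Then $M$ is stably complex if and only if
\[ \pi^1_M\colon T\OS_{8k+2}(M)\to\Z/2 \]
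is zero. For odd $n\ge3$ this condition is therefore necessary and sufficient for $M$ to admit a contact structure.
\end{theorem}

The domain of $\pi^1_M$ is a finite group, so only finitely many indices are involved. The bound $8k{+}7$ is sharp for every $k$; see Proposition \ref{prop:sharp}.

For $9\le n\le15$ we can take $k=1$ and split the condition into successive obstructions. This needs some more notation. Suppose that $W_3(M)=0$. Let $c\in H^2(M)$ lift $w_2(M)$ and let $l_c$ be the complex line bundle with first Chern class $c$. As in \cite{CY} we set $p_c(M):=-q_1(TM-l_c)\in H^4(M)$, where $q_1=p_1/2$ generates $H^4(BSpin)$. We write $\Omega$ for Thomas's normalised secondary operation \cite[p.\,888]{Thomas}. It is defined on those $a\in H^4(M)$ with $\beta Sq^2\rho_2(a)=0$ and takes values in $H^8(M;\Z/2)/Sq^2\rho_2H^6(M)$. Square brackets denote cosets in this group.

Let $\Phi$ be the stable secondary operation of the relation $Sq^2Sq^2\rho_2=0$ which is given by the second $k$-invariant of connective real $K$-theory. To $a\in H^6(M)$ with $Sq^2\rho_2(a)=0$ it assigns a coset of $Sq^2H^7(M;\Z/2)$ in $H^9(M;\Z/2)$. The union of these cosets is a subgroup $\im\Phi$, and we set
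\begin{align*}
\cE_M&:=\{x\in H^{n-9}(M;\Z/2)\mid x\cup\im\Phi=0\},\\
\cF_M&:=\{f_*[N]\mid [N,f]\in T\OS_{10}(M)\}\subseteq TH_{10}(M).
\end{align*}
Fix a finite $CW$-structure on $M$ with skeleta $M^{(q)}$. Given $[N,f]\in\OS_{10}(M^{(9)})$, make $f$ transverse to the centres of the $9$-cells. The cells over whose centres $f$ has a non-bounding spin $1$-manifold as fibre form a mod~$2$ cycle. Its Poincar\'e dual defines a homomorphism
\[ \kappa\colon T\OS_{10}(M^{(9)})\to H^{n-9}(M;\Z/2), \]
and we show in Proposition \ref{prop:E} that the image of $\kappa$ is $\cE_M$. We wish to define homomorphisms
\begin{equation}\label{eq:sigmatau}
\begin{aligned}
\sigma_M&\colon\cE_M\to\Z/2, & \kappa(t)&\mapsto\an{\wt{TM},t} && \text{for } t\in T\OS_{10}(M^{(9)}),\\
\tau_M&\colon\cF_M\to\Z/2, & f_*[N]&\mapsto\an{\wt{TM},[N,f]} && \text{for } [N,f]\in T\OS_{10}(M).
\end{aligned}
\end{equation}

\begin{theorem}\label{thm:15}
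Let $M$ be a closed orientable $n$-manifold with $9\le n\le15$. Then $M$ is stably complex if and only if the following conditions hold. The invariant in each one is well defined once the earlier ones are satisfied.
\begin{enumerate}
\item[(a)] $W_3(M)=0$ and $W_7(M)=0$;
\item[(b)] $\Omega(p_c(M))=[w_2(M)^2w_4(M)]$ for one, and then every, integral lift $c$ of $w_2(M)$;
\item[(c)] $\sigma_M=0$;
\item[(d)] $\tau_M=0$.
\end{enumerate}
If $n\le11$, then the right-hand side in (b) is zero and $\cF_M=0$.
\end{theorem}

For $n=9$ this is \cite[Theorem 1.1]{CY}. Indeed, if $w_2(M)\ne0$ then $\cE_M=0$. If $w_2(M)=0$ then $\cE_M=\Z/2$, and Crowley and Yang identify $\Omega(p_c(M))$ with $w_8(M)$ and the index $\sigma_M(1)$ with $w_4(M)\cup\wh\phi(M)$. Here $\wh\phi(M)\in H^5(M;\Z/2)$ is the invariant of spin $9$-manifolds described in \cite[\S1.4]{CY}. The next odd dimension is as follows.

\begin{corollary}\label{cor:11}
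A closed orientable $11$-manifold $M$ admits a contact structure if and only if
\[ W_3(M)=0,\qquad W_7(M)=0,\qquad \Omega(p_c(M))=0\qquad\text{and}\qquad\sigma_M=0. \]
When the first three conditions hold, $\sigma_M$ has the following properties.
\begin{enumerate}
\item[(a)] Every $x\in\cE_M$ satisfies $x^2=w_2(M)x$. Moreover $w_2(M)\in\cE_M$ and $\sigma_M(w_2(M))=0$. Hence $\sigma_M=0$ if this equation has no solutions in $H^2(M;\Z/2)$ other than $0$ and $w_2(M)$.
\item[(b)] If $x$ is dual to a connected spin submanifold $Y^9\subset M$, then $x\in\cE_M$ and $\sigma_M(x)=w_4(Y)\cup\wh\phi(Y)$.
\end{enumerate}
\end{corollary}

We turn to homotopy invariance. The existence of a contact structure is a homotopy invariant of $9$-manifolds \cite[Corollary 1.2]{CY}. Examples of Sutherland, recalled in \cite[\S1.1]{CY}, show that it is not a homotopy invariant of $17$-manifolds. The next theorem closes this gap.

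\begin{theorem}\label{thm:hi}
\leavevmode
\begin{enumerate}
\item[(a)] Let $g\colon M'\to M$ be a homotopy equivalence of closed orientable $n$-manifolds. Suppose that $n\le11$, or more generally that $n\le15$ and $H_{10}(M)$ has no $2$-torsion. Then $\pi^1_{M'}=\pi^1_M\circ g_*$ on $T\OS_{10}(M')$. Hence $M$ is stably complex if and only if $M'$ is.
\item[(b)] For every $n\ge12$ there is a homotopy equivalence $g\colon M'\to M$ of closed spin $n$-manifolds, with $g^*p_i(M)=p_i(M')\in H^{4i}(M')$ for all $i$, such that $M$ is stably complex and $M'$ is not. For odd $n$ these manifolds can be taken simply connected.
\end{enumerate}
In particular, for odd $n$ the existence of a contact structure is a homotopy invariant of closed orientable $n$-manifolds if and only if $n\le11$.
\end{theorem}

By Part (b), from dimension $13$ on no criterion can be expressed in terms of the homotopy type together with the Stiefel--Whitney and Pontryagin classes. Finer tangential invariants, such as those in Theorem \ref{thm:main}, are unavoidable.

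For $n\le11$, on the other hand, $\pi^1_M$ can be written without reference to the tangent bundle. Suppose that $W_3(M)=0$ and $n\le 15$, and let $M^c$ be the Thom space of $l_c$. Choose any $\mu\in\wt{KO}_{n+2}(M^c)$ which maps to a generator under the collapse $M^c\to S^{n+2}$. We shall see that such classes exist, and that the stable Adams operation satisfies
\[ \psi^3\mu=\varrho\cap\mu \]
for a unique $\varrho\in KO(M)_{(2)}$. For $a\in H^4(M)$ let $V(a)\in\wt{KO}(M)$ be the reduced adjoint bundle of the principal $E_8$-bundle with characteristic class $a$.

\begin{theorem}\label{thm:wu}
Let $M$ be a closed orientable manifold of dimension $n\le11$ with $W_3(M)=0$. For any choice of $c$ and $\mu$, and any integral lift $v$ of the Wu class $v_4(M)$, we have
\[ \pi^1_M(t)=\an{\varrho-1+V(v),\,t}\qquad\text{for all }t\in T\OS_{10}(M). \]
For $n\le15$ the formula holds for torsion classes coming from $M^{(9)}$, and so it computes $\sigma_M$.
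\end{theorem}

\begin{remark}
The invariants $\sigma_M$ and $\tau_M$ are defined by indices. We do not reduce $\sigma_M$ to a formula in ordinary cohomology, and we leave the secondary operation $\Omega$ unevaluated.
\end{remark}

\subsection{Some examples}\label{ss:examples}
Each condition in Corollary \ref{cor:11} can be the first to fail. The manifold $SU(3)/SO(3)\times S^6$ has $W_3\ne0$. Diaconescu, Moore and Witten \cite[Appendix D]{DMW} found a spin $10$-manifold with $W_7\neq0$, and we may multiply it by $S^1$. The manifold $\Ha P^2\times S^3$ has $W_3=W_7=0$, and it has $\Omega(p_c)\ne0$ by Lemma \ref{lem:8}, because $\Ha P^2$ is not stably complex. Let $M_1$ be the $9$-manifold of \cite[\S1.2 and \S4.2]{CY}, which has the homology of $S^4\times S^5$ and $w_4\cup\wh\phi\ne0$. Then $M_1\times S^2$ satisfies the first three conditions, but $\sigma_{M_1\times S^2}\neq0$ by Corollary \ref{cor:11}(b).

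Condition (d) of Theorem \ref{thm:15} is needed in each of the dimensions $12,\dots,15$. By Remark \ref{rem:abc}, the manifold $M'$ of Theorem \ref{thm:hi}(b) satisfies (a), (b) and (c), so $\tau_{M'}\ne0$.

\subsection{The outline of the proof}\label{ss:outline}
By Bott's exact sequence, the single class $\eta\cdot\wt{TM}\in KO^{-1}(M)$ is a complete obstruction to a stable complex structure. We test this class using Anderson's self-duality of $KO$ \cite{Anderson}, in the form given by Freed, Moore and Segal \cite[Proposition B.11]{FMS}. Hu \cite{Hu} used the same duality to obtain complete numerical invariants of stable real vector bundles. For a multiple of $\eta$, the test reduces to mod~$2$ indices on torsion classes in $KO_2(M)$. The splitting of Anderson, Brown and Peterson \cite{ABP} then represents these classes by spin manifolds of the stated dimension. One case of this was found by Crowley and Yang \cite[\S4.1]{CY}, who identified the top obstruction on a spin $(8k{+}1)$-manifold with a mod~$2$ index. Theorem \ref{thm:15} follows by filtering by skeleta and using the results of Massey and Thomas on the $8$-skeleton.

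The results on homotopy invariance come from the behaviour of $\psi^3-1$ modulo $2$. On a plane bundle this operation is given by a cube, which has filtration at least $10$. The method of Becker and Gottlieb \cite{BG} reduces all bundles to plane bundles. Combined with Adams's work on $J(X)$, it shows that a fibre homotopy trivial class on a $9$-complex is divisible by $2$. This gives Theorem \ref{thm:hi}(a), and it is the main step in Theorem \ref{thm:wu}. The mod~$2$ index of $E_8$-bundles which appears there was studied in \cite{DMW}.

For Theorem \ref{thm:hi}(b) we detect the cube by a torsion class on the mapping torus of complex conjugation on the lens space $S^{11}/(\Z/8)$. Surgery then produces the homotopy equivalences.

\subsection{Organisation}
Theorem \ref{thm:main} is proved in Section \ref{s:index}. Section \ref{s:15} contains the proofs of Theorem \ref{thm:15} and Corollary \ref{cor:11}. Theorems \ref{thm:hi}(a) and \ref{thm:wu} are proved in Section \ref{s:hi}, and Theorem \ref{thm:hi}(b) in Section \ref{s:fail}.

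\section{Mod $2$ indices detect stable complex structures}\label{s:index}

In this section we prove Theorem \ref{thm:main} and show that its dimension bound is sharp. Throughout, $X$ is a finite connected $CW$-complex.

\subsection{Preliminaries}\label{ss:prelim}
We write $KO_j=KO^{-j}$ for the coefficient groups of real $K$-theory, $\eta\in KO_1$ for the generator and $u\in K^{-2}$ for the complex Bott class. The complexification of $y$ is $y_\C$, and its Chern character is $\ph(y)$. Realification satisfies
\begin{equation}\label{eq:r}
r(y_\C\, a)=y\,r(a),\qquad r(\bar a)=r(a),\qquad r(a)_\C=a+\bar a,\qquad r(y_\C)=2y,
\end{equation}
and we have $\bar u=-u$. Bott's exact sequence comes from the cofibre sequence of $KO$-modules
\begin{equation}\label{eq:bott}
K\xrightarrow{\ r\ }KO\xrightarrow{\ \eta\ }\Sigma^{-1}KO.
\end{equation}
So $\xi\in\wt{KO}(X)$ is stably complex, meaning that it lies in the image of $r$, if and only if $\eta\xi=0$.

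Let $F^pKO^m(X)$ be the kernel of restriction to $X^{(p-1)}$. A \emph{leading term} of $y\in F^pKO^m(X)$ is a class in $H^p(X;KO^{m-p})$ which represents $y$ in the Atiyah--Hirzebruch spectral sequence. This spectral sequence is multiplicative (see e.g.\ \cite{Dugger}). Thus $F^p\cdot F^q\subseteq F^{p+q}$, and a product of leading terms is a leading term of the product.

\subsection{The obstruction via $KO$-homology}
The following proposition is the algebraic form of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:KO}
A class $\xi\in\wt{KO}(X)$ is stably complex if and only if $\an{\xi,t}=0\in KO_2$ for all $t\in TKO_2(X)$.
\end{proposition}

We need the self-duality of $KO$ \cite{Anderson}, \cite[Proposition B.11]{FMS}. We include its proof because we also use the first step.

\begin{lemma}\label{lem:duality}
\leavevmode
\begin{enumerate}
\item[(a)] Multiplication by $\eta$ is injective on $KO_j(\mathrm{pt};\Q/\Z)$ for $j=2,3$.
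\item[(b)] For every finite $CW$-pair $(X,A)$, the Kronecker product with values in $KO_4(\mathrm{pt};\Q/\Z)\cong\Q/\Z$ induces an isomorphism
\[ KO_{m+4}(X,A;\Q/\Z)\cong\mathrm{Hom}(KO^m(X,A),\Q/\Z). \]
\end{enumerate}
\end{lemma}

\begin{proof}
There are exact sequences
\[ 0\to KO_j\otimes\Q/\Z\to KO_j(\mathrm{pt};\Q/\Z)\xrightarrow{\ \partial\ }TKO_{j-1}\to0. \]
Hence the middle group is $\Q/\Z$ for $j\equiv0\bmod4$, is $\Z/2$ for $j\equiv2,3\bmod8$, and is zero otherwise. The groups $K_j(\mathrm{pt};\Q/\Z)$ are divisible, so they map trivially to $\Z/2$. Part (a) now follows from \eqref{eq:bott}.

The map in (b) is a transformation of homology theories on finite pairs. So it suffices to show that the pairings $KO_i\times KO_{4-i}(\mathrm{pt};\Q/\Z)\to\Q/\Z$ are perfect for $0\le i\le 7$. For $i=0,4$ this holds because $KO_0\otimes KO_4\to KO_4$ is an isomorphism. For $i=1,2$ it holds by (a). In the remaining cases both groups vanish.
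\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:KO}]
By Lemma \ref{lem:duality}(b), $\eta\xi=0$ if and only if $\eta\an{\xi,z}=0$ for all $z\in KO_3(X;\Q/\Z)$. By Lemma \ref{lem:duality}(a), this is equivalent to $\an{\xi,z}=0$ for all $z$. The Bockstein $\partial\colon KO_3(\mathrm{pt};\Q/\Z)\to KO_2$ is an isomorphism, and $\partial\an{\xi,z}=\an{\xi,\partial z}$. Finally, the classes $\partial z$ are exactly the torsion elements of $KO_2(X)$.
\end{proof}

\subsection{From $KO$-homology to spin bordism}
By periodicity we may replace $KO_2(X)$ by $KO_{8k+2}(X)$ in Proposition \ref{prop:KO}.

\begin{lemma}\label{lem:onto}
Suppose that $\dim X\le8k{+}7$ and that $H_{8k+6}(X)$ is torsion free. Then every $2$-primary torsion element of $KO_{8k+2}(X)$ is the image of a torsion element of $\OS_{8k+2}(X)$.
\end{lemma}

\begin{proof}
Let $ko\to KO$ be the connective cover and let $C$ be its cofibre. Then $\pi_j(C)=0$ for $j\ge-3$, $\pi_{-4}(C)=\Z$ and $\pi_{-5}(C)=0$. The Atiyah--Hirzebruch spectral sequence gives $C_{8k+2}(X)\cong H_{8k+6}(X)$. This group is torsion free, so every torsion element of $KO_{8k+2}(X)$ lifts to $ko_{8k+2}(X)$. The lift is torsion, since $ko_*(X)\to KO_*(X)$ is rationally injective.

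By \cite{ABP}, the Atiyah--Bott--Shapiro orientation $MSpin\to ko$ is $2$-locally the projection onto a wedge summand. Hence $\OS_{8k+2}(X)\to ko_{8k+2}(X)$ is onto on $2$-primary torsion subgroups.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As $M$ is orientable and $8k{+}6\ge n{-}1$, the group $H_{8k+6}(M)$ is torsion free. A homomorphism to $\Z/2$ vanishes on elements of odd order. So the theorem follows from Proposition \ref{prop:KO} and Lemma \ref{lem:onto}.
\end{proof}

\begin{proposition}\label{prop:sharp}
For every $k\ge0$ and for $n=8k{+}8$ or $8k{+}9$, there is a closed spin $n$-manifold $M$ which is not stably complex, although $\pi^1_M$ vanishes on $T\OS_{8k+2}(M)$.
\end{proposition}

\begin{proof}
Twist the standard stable framing of $S^{8k+7}$ by a generator of $\pi_{8k+7}(SO)$. Since $\Omega^{SU}_{8k+7}=0$ \cite[Chapter X]{Stong}, this framed sphere bounds a connected $SU$-manifold $W$. Put $P:=W\cup D^{8k+8}$. The framing extends the complex stable tangent bundle of $W$ to a class $\omega\in\wt K(P)$, and $\wt{TP}-r(\omega)$ is the pull-back of a generator of $\wt{KO}(S^{8k+8})$ by a map of degree one. Every class in the image of $r$ pairs with $[P]_{KO}$ to give an element of $r(K_{8k+8})=2KO_{8k+8}$. So $\an{\wt{TP},[P]_{KO}}$ is odd, and $P$ is not stably complex.

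Let $M$ be $P$ or $P\times S^1$. Then $M$ is not stably complex, but $TM$ is stably complex over $M^{(8k+3)}$. Since $\OS_{8k+2}(M^{(8k+3)})\cong\OS_{8k+2}(M)$, Proposition \ref{prop:KO} gives $\pi^1_M=0$.
\end{proof}

\section{The obstructions in dimensions at most $15$}\label{s:15}

In this section $M$ is a closed orientable $n$-manifold with $9\le n\le15$. We write $w_i$ and $v_i$ for its Stiefel--Whitney and Wu classes.

\subsection{The $8$-skeleton}
We use the following result of Massey \cite[Theorem I]{Massey} and Thomas \cite[Theorem 1.2 and (2.6)]{Thomas}, in the notation of \cite[\S3.2]{CY}. An orientable bundle $\xi$ is stably complex over the $8$-skeleton of its base if and only if $W_3(\xi)=0$, $W_7(\xi)=0$ and
\begin{equation}\label{eq:thomas}
\Omega(p_c(\xi))=[w_8(\xi)+w_4(\xi)^2+w_2(\xi)^2w_4(\xi)].
\end{equation}
The left-hand side is independent of $c$.

\begin{lemma}\label{lem:8}
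The bundle $TM$ is stably complex over $M^{(8)}$ if and only if conditions (a) and (b) of Theorem \ref{thm:15} hold. If $n\le11$ and $W_3(M)=0$, then $w_2w_4=0$.
\end{lemma}

\begin{proof}
We may assume that $W_3(M)=0$, so that $w_3=0$ and $\rho_2(p_c(M))=w_4$. The odd Wu classes vanish, and $Sq^2w_4=w_2w_4+w_6$. Wu's formula $w=Sq(v)$ therefore gives
\[ v_2=w_2,\qquad v_4=w_4+w_2^2,\qquad v_6=w_2w_4,\qquad w_8=v_8+Sq^2v_6+v_4^2. \]
Since $n\le15$ we have $v_8=0$, and so $w_8+w_4^2=Sq^2\rho_2(c\,p_c(M)+c^3)$. Thus \eqref{eq:thomas} is equivalent to (b). If $n\le11$, then $v_6=0$.
\end{proof}

\subsection{The invariants $\sigma_M$ and $\tau_M$}
We first note that torsion can be recognised on skeleta.

\begin{lemma}\label{lem:rational}
Let $q=8$ or $9$. An element of $\OS_{10}(M^{(q)})$ is torsion if its image in $\OS_{10}(M)$ is torsion. Consequently, a torsion class $[N,f]\in\OS_{10}(M)$ with $f_*[N]=0$ comes from $T\OS_{10}(M^{(9)})$.
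\end{lemma}

\begin{proof}
The group $\OS_{10}(M^{(q)})\otimes\Q$ is the sum of $H_2(M;\OS_8\otimes\Q)$ and $H_6(M;\OS_4\otimes\Q)$, so it injects into $\OS_{10}(M)\otimes\Q$. By the Atiyah--Hirzebruch spectral sequence, the kernel of $\OS_{10}(M)\to H_{10}(M)$ is the image of $\OS_{10}(M^{(9)})$.
\end{proof}

\begin{proposition}\label{prop:E}
The image of $\kappa\colon T\OS_{10}(M^{(9)})\to H^{n-9}(M;\Z/2)$ is $\cE_M$.
\end{proposition}

\begin{proof}
Put $X=M^{(9)}$ and $A=M^{(8)}$. Let $C_9$ and $C^9$ be the groups of cellular mod~$2$ chains and cochains of degree $9$. The orientation and the Bockstein give isomorphisms
\[ C_9=\OS_{10}(X,A)\cong KO_{10}(X,A)\cong KO_{11}(X,A;\Q/\Z). \]
Moreover $KO^7(X,A)=C^9$, and the pairing of Lemma \ref{lem:duality}(b) is evaluation of cochains on chains. By definition, $\kappa(t)$ is dual to the homology class of the image of $t$ in $C_9$.

By Lemma \ref{lem:onto}, the groups $T\OS_{10}(X)$, $TKO_{10}(X)$ and $KO_{11}(X;\Q/\Z)$ have the same image in $C_9$. This image is the kernel of the boundary map to $KO_{10}(A;\Q/\Z)$. By Lemma \ref{lem:duality}(b), it is therefore the annihilator of
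\[ B:=\im\bigl[\delta\colon KO^6(A)\to KO^7(X,A)\bigr]\subseteq C^9. \]

Now $B$ is the group of all boundaries in the term $E_1^{9,-2}$ of the Atiyah--Hirzebruch spectral sequence for $KO^*(M)$. So it consists of cocycles and contains the coboundaries. Its image in $H^9(M;\Z/2)$ is the subgroup killed by the differentials $d_s$, $s\ge2$, which start from subquotients of $H^{9-s}(M;KO^{s-3})$. The coefficient group is non-zero only for $s=2,3,7,9$. We have $d_2=Sq^2$ and $d_3=\Phi$. Every $h\in H^2(M;KO^4)$ is a permanent cycle, being a leading term of $\pm r(u^{-3}(l_h-1))$, because $r(u^{-2})$ generates $KO^4$. Classes in $H^0$ are permanent cycles as well. Hence $B$ is the group of cocycles representing elements of $\im\Phi$. Its annihilator consists of the cycles whose Poincar\'e duals lie in $\cE_M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:15}]
Conditions (a) and (b) are necessary by Lemma \ref{lem:8}. We assume them, so that $TM$ is stably complex over $M^{(8)}$.

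Let $t\in T\OS_{10}(M^{(9)})$ have $\kappa(t)=0$. Its image in $\OS_{10}(M)$ represents zero in the term $E^\infty_{9,1}$ of the spin bordism spectral sequence, and so comes from some $t'\in\OS_{10}(M^{(8)})$. By Lemma \ref{lem:rational}, $t'$ is torsion. By Proposition \ref{prop:KO}, $\an{\wt{TM},t}=\an{\wt{TM},t'}=0$. Together with Proposition \ref{prop:E}, this shows that \eqref{eq:sigmatau} defines $\sigma_M$ on $\cE_M$.

By Lemma \ref{lem:rational}, $\sigma_M=0$ if and only if $\pi^1_M$ vanishes on the kernel of $T\OS_{10}(M)\to\cF_M$. In that case $\tau_M$ is well defined, and $\tau_M=0$ if and only if $\pi^1_M=0$. The criterion now follows from Theorem \ref{thm:main} with $k=1$.

If $n\le11$, then $w_2^2w_4=0$ by Lemma \ref{lem:8}, and $\cF_M=0$ because $H_{10}(M)$ is torsion free.
\end{proof}

\subsection{The $11$-dimensional case}

\begin{proof}[Proof of Corollary \ref{cor:11}]
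The criterion is the case $n=11$ of Theorem \ref{thm:15}.

(a) Let $x\in H^2(M;\Z/2)$ and $y\in H^7(M;\Z/2)$. As $M$ is orientable, $Sq^1x\cdot Sq^1y=Sq^1(y\,Sq^1x)=0$. The Cartan formula then gives $x\,Sq^2y=(w_2x+x^2)y$. Since $\im\Phi$ contains $Sq^2H^7(M;\Z/2)$, every $x\in\cE_M$ satisfies $x^2=w_2x$.

The differential $d_2\colon H_{11}(M)\to H_9(M;\Z/2)$ in the spin bordism spectral sequence is reduction mod~$2$ followed by the dual of $Sq^2$ \cite[Lemma 2.3.2]{Teichner}. So $d_2[M]$ is the Poincar\'e dual of $w_2$. By the definition of $d_2$, this homology class is represented by the image in $C_9$ of some $t\in\OS_{10}(M^{(9)})$ which maps to zero in $\OS_{10}(M)$. By Lemma \ref{lem:rational}, $t$ is torsion. Hence $w_2=\kappa(t)\in\cE_M$ and $\sigma_M(w_2)=0$.

(b) Give $S^1$ the non-bounding spin structure, and deform $Y\to M$ into $M^{(9)}$. The class $t=[Y\times S^1]\in\OS_{10}(Y)$ satisfies $2t=0$, and $\kappa$ sends its image to $x$. The normal bundle of $Y$ is an orientable plane bundle, hence complex. By Proposition \ref{prop:KO},
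\[ \sigma_M(x)=\an{\wt{TY},t}=\eta\,\an{\wt{TY},[Y]_{KO}}. \]
Multiplication by $\eta$ is an isomorphism $KO_9\to KO_{10}$, and $\an{\wt{TY},[Y]_{KO}}=w_4(Y)\cup\wh\phi(Y)$ by \cite[Equation (1.3)]{CY}.
\end{proof}

\section{Homotopy invariance up to dimension $11$}\label{s:hi}

In this section we prove Theorems \ref{thm:hi}(a) and \ref{thm:wu}. Both rest on the following result.

\begin{proposition}\label{prop:nine}
Let $X$ be a finite connected complex of dimension at most $9$.
\begin{enumerate}
\item[(a)] For $y\in KO(X)$ and odd $m$ we have $\psi^my\equiv y\bmod 2KO(X)$.
\item[(b)] Every stably fibre homotopy trivial class in $\wt{KO}(X)$ is divisible by $2$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:hi}(a)]
By Atiyah \cite{Atiyah}, the class $\wt{TM'}-g^*\wt{TM}$ is stably fibre homotopy trivial. By Proposition \ref{prop:nine}(b), its restriction to the $9$-skeleton of $M'$ is divisible by $2$. Since $H_{10}(M')$ has no $2$-torsion, every $2$-primary torsion class $t\in\OS_{10}(M')$ maps to zero in $H_{10}(M')$, and so comes from the $9$-skeleton. Hence $\an{\wt{TM'}-g^*\wt{TM},t}=0$. The same is trivially true for classes of odd order. The last assertion follows from Theorem \ref{thm:main}.
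\end{proof}

\begin{remark}\label{rem:abc}
A class divisible by $2$ is stably complex by \eqref{eq:r}. So the same argument shows that the validity of conditions (a)--(c) of Theorem \ref{thm:15}, and the homomorphism $\sigma_M$, are homotopy invariants without any hypothesis on $H_{10}(M)$.
\end{remark}

\subsection{Adams operations modulo $2$}
We begin the proof of Proposition \ref{prop:nine} with plane bundles.

\begin{lemma}\label{lem:plane}
Let $\zeta$ be a real plane bundle, not necessarily orientable, over a finite complex, and put $\theta:=\zeta+\det\zeta-3$. Then $\theta\in F^2$ with leading term $w_2(\theta)$, $\theta^2\in F^8$ and $\theta^3\in F^{10}$. For odd $m$ the class $(\psi^m-1)\zeta$ lies in the ideal $(2,\theta^3)$, and
\begin{equation}\label{eq:psi3}
(\psi^3-1)\zeta=\theta^3+6\theta^2+8\theta.
\end{equation}
\end{lemma}

\begin{proof}
The bundle $\zeta\oplus\det\zeta$ is orientable, which gives the first claim. The product $KO^{-2}\otimes KO^{-2}\to KO^{-4}$ is zero, so $\theta^2\in F^5$. We have $F^5=F^8$ because $KO^{-5}=KO^{-6}=KO^{-7}=0$. It follows that $\theta^3\in F^{10}$.

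The class $\theta$ is associated with the virtual representation of $SO(3)$ with character $x=z+z^{-1}-2$. Since $\psi^{-m}=\psi^m$, we may take $m=2j{+}1>0$. Then
\[ z^m+z^{-m}-2=x\,P_m(x)^2,\qquad\text{where } P_m(x)=z^{-j}+\dots+z^{j}\in\Z[x]. \]
As $P_m(0)=m$ is odd, $P_m(x)^2\equiv1$ modulo $(2,x^2)$. Also $P_3(x)=x+3$. Finally, $(\psi^m-1)\zeta=(\psi^m-1)\theta$, because $\psi^m$ fixes real line bundles.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:nine}]
(a) We follow the reduction of Becker and Gottlieb \cite{BG}. We may assume that $y$ is a vector bundle of even rank $2s$. Let $p\colon X_1\to X$ be the bundle of unordered orthogonal splittings of $y$ into planes. Its fibre $O(2s)/(O(2)\wr\Sigma_s)$ is the quotient of $O(2s)$ by the normaliser of a maximal torus, so it has Euler characteristic $1$. Hence the composite $e:=p\circ\mathrm{tr}_p$ of $p$ with its transfer induces the identity on homology, and is a self-equivalence of $\Sigma^\infty X_+$.

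Let $q\colon X_2\to X_1$ be the $s$-fold cover given by choosing one of the planes, and let $\zeta$ be the tautological plane bundle over $X_2$. The transfer of a finite cover induces the direct image of vector bundles, so $\mathrm{tr}_q^*\zeta=p^*y$. The stable map
\[ h:=\mathrm{tr}_q\circ\mathrm{tr}_p\circ e^{-1}\colon\Sigma^\infty X_+\to\Sigma^\infty (X_2)_+ \]
therefore satisfies $h^*\zeta=y$. By cellular approximation, $h^*$ vanishes on $F^{10}KO(X_2)$. After localisation at $2$ the operation $\psi^m$ is stable, so it commutes with $h^*$. Lemma \ref{lem:plane} now shows that $(\psi^m-1)y$ is divisible by $2$ in $KO(X)_{(2)}$, and hence in $KO(X)$.

(b) Adams proved that $J'(X)$ is a quotient of $J(X)$ \cite[Theorem 6.1]{AdamsII} and that $J'(X)=J''(X)$ \cite[Theorem 1.1]{AdamsIII}. By the definition of $J''(X)$, this has the following consequence. For any function $a\colon\Z\to\Z_{\ge0}$, a stably fibre homotopy trivial class can be written as a finite sum $\sum_m m^{a(m)}(\psi^m-1)y_m$ with $y_m\in KO(X)$. Take $a$ to be the constant function $1$. The terms with $m$ even are visibly divisible by $2$, and the others are divisible by $2$ by (a).
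\end{proof}

\subsection{A Wu formula for $\pi^1_M$}
Let $\pi^j$ be the $KO$-Pontryagin classes. They correspond to the elementary symmetric functions in the characters $z_i+z_i^{-1}-2$, so $\pi^1(\nu)=\nu$ for $\nu$ of rank $0$. By \cite[\S2]{ABP}, for spin bundles we have $\pi^2\in F^8$ and $\pi^j\in F^{10}$ for $j\ge3$.

The map $BE_8\to K(\Z,4)$ is $16$-connected \cite{BS}. Hence $V(a)$ is defined, and is natural, on complexes of dimension at most $15$. The roots $\alpha$ of $E_8$ satisfy $\sum\alpha(x)^2=60|x|^2$ and $\sum\alpha(x)^4=36|x|^4$, and the generator of $H^4(BE_8)$ corresponds to $|x|^2/2$. So up to degree $8$, for spin bundles,
\begin{equation}\label{eq:ph}
\ph V(a)=60a+6a^2,\qquad \ph\pi^1=2q_1+\tfrac16(2q_1^2-p_2),\qquad\ph\pi^2=p_2.
\end{equation}

\begin{lemma}\label{lem:E8}
Let $\nu$ be a stable spin bundle over a finite complex $X$ of dimension at most $9$, and let $v\in H^4(X)$ lift $w_4(\nu)$. Then $\eta\,\pi^2(\nu)=\eta\,V(v)$.
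\end{lemma}

\begin{proof}
We have $v=q_1(\nu)+2b$ for some $b\in H^4(X)$. The pair $(\nu,b)$ is pulled back from the $12$-skeleton $B$ of $BSpin\times K(\Z,4)$, which we may take to be finite. The space $B$ is $3$-connected, $H^4(B)$ and $H^8(B)$ are torsion free, and $H^9(B;\Z/2)=0$. The last fact holds because, up to degree $9$, the mod~$2$ cohomology of each factor lies in degrees $0,4,6,7,8$. Consider the universal class
\[ D:=V(q_1+2b)-2V(b)-30\pi^1-5\pi^2\in\wt{KO}(B). \]
By \eqref{eq:ph}, $\ph D$ vanishes in degree $4$ and equals $-4q_1^2+24q_1b+12b^2$ in degree $8$. So $D\in F^8$, with a leading term which is divisible by $2$. Therefore $\eta D\in F^9KO^{-1}(B)$, and this group equals $F^{10}KO^{-1}(B)$ because $H^9(B;\Z/2)=0$. Thus $\eta D$ pulls back to zero on $X$. The lemma follows since $2\eta=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wu}]
Let $\nu:=n+2-TM-l_c\in\wt{KO}(M)$ be the stable normal bundle of the disc bundle of $l_c$. It is spin, and $w_4(\nu)=w_4+w_2^2=v_4$. By Atiyah duality \cite{Atiyah}, the Thom spectrum $M^\nu$ is dual to $\Sigma^{-n-2}M^c$. So there is an isomorphism of $KO(M)$-modules
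\[ \wt{KO}_{n+2}(M^c)\cong KO^0(M^\nu), \]
which commutes with $\psi^3$ after localisation at $2$. The collapse to the top cell corresponds to restriction to a fibre. The right-hand side is freely generated by the Atiyah--Bott--Shapiro Thom class $U$. Hence the admissible classes $\mu$ correspond to the classes $yU$ with $y\in KO(M)$ of rank $\pm1$. Such a $y$ is a unit, so $\varrho$ exists and is unique.

On a maximal torus the complexified Thom class restricts to $\prod_i(z_i^{1/2}-z_i^{-1/2})$. This gives the usual formula for the cannibalistic class (cf.\ \cite[\S5]{AdamsII}): in its stable normalisation, $\psi^3U/U$ has character $\prod_i\frac13(z_i+1+z_i^{-1})$. Thus
\[ \varrho=y^{-1}\psi^3(y)\sum_{j\ge0}3^{-j}\pi^j(\nu). \]
Restrict to $M^{(9)}$. There $\pi^j(\nu)=0$ for $j\ge3$, and $\psi^3y\equiv y\bmod2$ by Proposition \ref{prop:nine}(a). Hence
\[ \varrho-1\equiv\nu+\pi^2(\nu)\mod 2KO(M^{(9)})_{(2)}. \]

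Now let $t\in T\OS_{10}(M^{(9)})$. By Proposition \ref{prop:KO}, $t$ pairs trivially with every reduced class killed by $\eta$. So $\an{\nu,t}=\an{\wt{TM},t}$, and $\an{\pi^2(\nu),t}=\an{V(v),t}$ by Lemma \ref{lem:E8}. This proves the formula for $t$. If $n\le11$, then $H_{10}(M)$ is torsion free, and every torsion class of $M$ comes from such a $t$ by Lemma \ref{lem:rational}.
\end{proof}

\section{Homotopy invariance fails from dimension $12$ on}\label{s:fail}

In this section we prove Theorem \ref{thm:hi}(b). Since $KO^1=KO^2=0$, every $E\in KO^2(X)$ lies in $F^2$. Its leading term in $H^2(X)$ is unique and, with the appropriate sign for $u$, equals $c_1(uE_\C)$. The main step is the following construction.

\begin{proposition}\label{prop:Q}
There are a closed stably complex spin $12$-manifold $Q$ and classes $\xi\in\wt{KO}(Q)$ and $E\in KO^2(Q)$ such that
\begin{enumerate}
\item[(a)] $\xi$ is stably fibre homotopy trivial, and the total Chern class of $\xi_\C$ is $1$;
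\item[(b)] $E$ is torsion, and its leading term $e$ generates $H^2(Q)\cong\Z/2$;
\item[(c)] $\an{\xi E,[Q]_{KO}}\ne0\in KO_{10}$.
\end{enumerate}
\end{proposition}

We first deduce the theorem and then prove the proposition.

\subsection{The surgery argument}

\begin{proof}[Proof of Theorem \ref{thm:hi}(b)]
We treat $n=12$ and $n=13$ together.

For $n=12$ put $N:=Q$ and $E_N:=E$. Choose $b\in H^1(Q;\Z/2)$ with $\beta(b)=e$, and let $\Gamma$ be the kernel of the surjection $b\colon\pi_1(N)\to\Z/2$. For $n=13$ put $N:=Q\times S^1$ and $\Gamma:=\pi_1(N)$, and let $E_N$ be the product of $E$ with a generator of $\wt{KO}{}^1(S^1)$. In both cases $E_N\in KO^{n-10}(N)$ is torsion. Writing $\xi$ also for its pull-back to $N$, we have
\begin{equation}\label{eq:nonzero}
\an{\xi E_N,[N]_{KO}}\ne0.
\end{equation}

Perform spin surgeries on circles representing a finite generating set of $\Gamma$. Let $W$ be the trace and $M$ the result. Then $\pi_1(M)=\Z/2$ if $n=12$, and $M$ is simply connected if $n=13$. Up to homotopy $W$ is obtained from $N$ by attaching $2$-cells, so $KO^m(W,N)$ is a sum of copies of $KO^{m-2}$. We extend the data over $W$ in three steps.

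First, $KO^{-1}(W,N)=0$ and $\eta\,\wt{TN}=0$, so $\eta\,\wt{TW}=0$. Hence $M$ is stably complex.

Secondly, choose a lift $N\to G/O$ of $\xi$. It extends over $W$ because $G/O$ is simply connected. Let $\xi_W\in\wt{KO}(W)$ be the resulting extension of $\xi$. It is orientable, so $c_1((\xi_W)_\C)=0$. The higher Chern classes of $(\xi_W)_\C$ vanish by Proposition \ref{prop:Q}(a), since $H^i(W)\to H^i(N)$ is injective for $i\ge3$.

Thirdly, $KO^{n-9}(W,N)=0$, so $E_N$ extends to a class $E_W\in KO^{n-10}(W)$. If $n=12$, then $b$ extends to some $b_W\in H^1(W;\Z/2)$. In this case we change $E_W$ by an element of $KO^2(W,N)\cong H^2(W,N)$ so that its leading term is the torsion class $\beta(b_W)$. In both cases $\ph E_W$ is then concentrated in degrees at least $3$, where it vanishes because it vanishes on $N$. So $E_W$ is torsion.

Let $\xi_M$ and $E_M$ be the restrictions to $M$. The class $t:=E_M\cap[M]_{KO}\in KO_{10}(M)$ is torsion, and $\an{\xi_M,t}\ne0$ by \eqref{eq:nonzero} and spin bordism invariance. By Proposition \ref{prop:KO}, $\xi_M$ is not stably complex.

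The map $M\to G/O$ determines a degree one normal map $g\colon M'\to M$ with
\begin{equation}\label{eq:normal}
\wt{TM'}=g^*(\wt{TM}\pm\xi_M),
\end{equation}
where the sign depends on conventions. As $(\xi_M)_\C$ has total Chern class $1$, the map $g$ preserves the integral Pontryagin classes. We claim that its surgery obstruction vanishes. For $n=13$ it lies in $L_{13}(\Z)=0$. For $n=12$ it lies in $L_{12}(\Z[\Z/2])\cong\Z\oplus\Z$, and is determined by the differences between the signatures of $M'$ and $M$ and between those of their double covers \cite[Theorem 13A.1]{Wall}. Both differences are zero by the signature theorem.

Hence we may take $g$ to be a homotopy equivalence, still satisfying \eqref{eq:normal}. Then $M'$ is spin, and $\eta\,\wt{TM'}=g^*(\eta\,\xi_M)\ne0$. So $M'$ is not stably complex.

For $n\ge14$, multiply the $13$-dimensional example by $S^{n-13}$.
\end{proof}

\subsection{A lens space bundle over the circle}
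The rest of the section proves Proposition \ref{prop:Q}. Let $L$ be the quotient of $S^{11}\subset\C^6$ by the scalar action of the eighth roots of unity. Let $H$ be the associated complex line bundle over $L$, and put $h:=c_1(H)$. We recall that $H^{2i}(L)\cong\Z/8$ is generated by $h^i$ for $1\le i\le5$, and that $H^{2i+1}(L)=0$ for $i\le4$. The generator $a\in H^1(L;\Z/2)$ satisfies
\begin{equation}\label{eq:lens}
a\cup\rho_2(h^5)\ne0.
\end{equation}
Also $(H-1)^6=0$ in $K(L)$, since $H$ is pulled back from $\C P^5$.

Complex conjugation induces an involution $\gamma$ of $L$ with $\gamma^*H=H^{-1}$. Let $Q$ be its mapping torus. For any cohomology theory $\mathsf h$ there is a Wang sequence
\begin{equation}\label{eq:wang}
\cdots\to \mathsf h^{i-1}(L)\xrightarrow{\ \delta\ }\mathsf h^i(Q)\to\mathsf h^i(L)\xrightarrow{\ 1-\gamma^*\ }\mathsf h^i(L)\to\cdots.
\end{equation}
Conjugation lifts to an antilinear map of $H^j$, whose mapping torus is a real plane bundle $\zeta_j$ over $Q$. The line bundle $\det\zeta_j$ is pulled back from $S^1$, so $c_1((\zeta_j)_\C)=0$. Comparing characters of $O(2)$ shows that $\psi^3\zeta_1=\zeta_3$.

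The isomorphism $TL\oplus\R\cong6H$ is compatible with conjugation, so $TQ\cong6\zeta_1$. This is the real bundle underlying $3(\zeta_1)_\C$. Hence $Q$ is stably complex and admits a spin structure, which we fix.

\begin{proof}[Proof of Proposition \ref{prop:Q}(a)]
Adams proved his conjecture for plane bundles in \cite[Theorem 1.3]{AdamsI}. So for some $m\ge0$ the class
\[ \xi:=3^m(\psi^3-1)\zeta_1=3^m(\zeta_3-\zeta_1) \]
is stably fibre homotopy trivial. The class $c_2((\zeta_j)_\C)$ restricts to $-j^2h^2$ on $L$, and $9h^2=h^2$. By \eqref{eq:wang}, $H^4(Q)\to H^4(L)$ is injective. Thus $(\zeta_1)_\C$ and $(\zeta_3)_\C$ have the same total Chern class.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Q}(b)]
Put $x:=r(H)-2\in KO(L)$ and $y_j:=r(u^{-1}H^j)\in KO^2(L)$. By \eqref{eq:r} we have
\[ y_{-j}=-y_j\qquad\text{and}\qquad(x+2)\,y_j=y_{j+1}+y_{j-1}. \]
The class $y_0$ comes from $KO^2(\mathrm{pt})=0$. The bundle $H^4$ is the complexification of a real line bundle $\ell$, so $y_4=\ell\,y_0=0$. The recursion therefore gives
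\[ 0=y_4=\bigl((x+2)^3-2(x+2)\bigr)y_1=(x^3+6x^2+10x+4)\,y_1. \]
Since $x_\C=H^{-1}(H-1)^2$, we have $x^3y_1=r(u^{-1}H^{-2}(H-1)^6)=0$. It follows that
\[ E_L:=(3x^2+5x+2)\,y_1 \]
satisfies $2E_L=0$. Now $\gamma^*x=x$ and $\gamma^*y_1=y_{-1}=-y_1$, so $\gamma^*E_L=-E_L=E_L$. By \eqref{eq:wang}, $E_L$ is the restriction of a class $E\in KO^2(Q)$. This class is torsion, because $H^i(Q;\Q)=0$ for $i=2,6,10$.

We have $u(y_1)_\C=H-H^{-1}$, so the leading term of $E_L$ is $4h$. By \eqref{eq:wang}, restriction identifies $H^2(Q)$ with the kernel of multiplication by $2$ on $H^2(L)$, which is $\{0,4h\}$. Hence the leading term $e$ of $E$ generates $H^2(Q)\cong\Z/2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:Q}(c)]
Put $\theta:=\zeta_1+\det\zeta_1-3$, so that $\theta|_L=x$. By \eqref{eq:psi3}, $\xi\equiv\theta^3\bmod2$. It therefore suffices to show that $\an{\theta^3E,[Q]_{KO}}\ne0$.

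By Lemma \ref{lem:plane}, $\theta^2\in F^8$. Let $z\in H^8(Q)$ be a leading term of $\theta^2$. Complexification $KO^{-8}\to K^{-8}$ is an isomorphism, so $\pm z|_L$ is a leading term of $x_\C^2=H^{-2}(H-1)^4$ in the spectral sequence for $K^*(L)$. No differential hits $H^8(L)$ there, because the odd cohomology of $L$ vanishes below degree $11$. Hence $z|_L=\pm h^4$. Also $w_2(\theta)|_L=\rho_2(h)$.

By multiplicativity, $\theta^3E$ lies in $F^{12}KO^2(Q)$ and has the leading term
\[ \rho_2(e)\,w_2(\theta)\,\rho_2(z)\in H^{12}(Q;KO^{-10})=H^{12}(Q;\Z/2). \]
The class $\rho_2(e)$ is non-zero, since $e$ generates $H^2(Q)\cong\Z/2$. It restricts to $\rho_2(4h)=0$ on $L$. So by \eqref{eq:wang} it equals $\delta(a)$. Using \eqref{eq:lens}, we obtain
\[ \an{\delta(a)\,w_2(\theta)\,\rho_2(z),[Q]}=\an{a\,\rho_2(h^5),[L]}\ne0. \]
Therefore $\theta^3E$ is the pull-back of the generator of $\wt{KO}{}^2(S^{12})\cong\Z/2$ by a map $Q\to S^{12}$ of degree one. Its value on $[Q]_{KO}$ is the non-zero element of $KO_{10}$.
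\end{proof}

\end{document}
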